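# Unrestricted Boundary Limits of Parallel Transport in Geometric Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Hilbert spaces of a symplectic vector space form a flat bundle over the Siegel upper half-space. Kirwin and Wu obtained the Segal-Bargmann and Fourier transforms as boundary limits of parallel transport in this bundle. We determine exactly which regularity of a state guarantees that such a limit exists almost everywhere, with no restriction on the approach. The answer covers all dimensions and all boundary polarizations, real or mixed, and includes the critical exponents. When the condition fails, parallel transport of a generic state diverges at every point. When it holds, we find the largest Hausdorff dimension of the set of divergence on a transversal to the polarization.

## 1. Introduction

A state of a linear quantum system can be written as a function of position, as a function of momentum, or as a holomorphic function on phase space. In geometric quantization these descriptions are related by parallel transport, the first two lying at infinity. This paper asks when a state converges pointwise as it is transported to infinity.

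Let $(V,\omega)$ be a symplectic vector space of dimension $2n$, and let $\mathcal J$ be its space of compatible linear complex structures. The quantum Hilbert spaces form a projectively flat bundle $\mathcal H\to\mathcal J$ [1], whose metaplectic correction $\hat{\mathcal H}$ is flat [20]. Write $\hat U_{J'J}$ for parallel transport in $\hat{\mathcal H}$. A real Lagrangian subspace $L$ is a boundary point of $\mathcal J$, and its Hilbert space is identified with $\hat{\mathcal H}_J$ by the Segal-Bargmann transform $\hat B_{JL}$.

Kirwin and Wu [12] proved that $\hat U_{J'J}\hat\psi\to\hat B_{JL}^{-1}\hat\psi$ in two situations. The limit holds almost everywhere, for every state, if $J'$ follows a geodesic to $L$ (Proposition 3.11 there). It holds pointwise for unrestricted $J'\to L$ if $|\hat\psi|=O(|z|^{-2n-\epsilon})$ (Proposition 3.9). The Fourier transform arises by comparing two such limits.

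We find the optimal hypothesis for the unrestricted limit. Let $\hat{\mathcal H}^s_J$ consist of the states that remain square-integrable after multiplication by $|z|^s$. The decay assumed in [12] places a state in $\hat{\mathcal H}^n_J$. We show that the limit holds almost everywhere for all states in $\hat{\mathcal H}^s_J$ if and only if
$$s\ge\tfrac14\quad(n=1),\qquad s>\tfrac12\quad(n=2),\qquad s\ge\tfrac{n-1}2\quad(n\ge3).$$
Otherwise some state in $\hat{\mathcal H}^s_J$ diverges everywhere. Theorem 2.2 gives the corresponding result at every boundary point of $\mathcal J$, together with the sharp dimension of the exceptional set.

Section 2 writes parallel transport as a Schrödinger evolution whose time is a complex symmetric matrix, and states the theorem. Section 3 proves the convergence statements. The main step is a bound on how often a field of symmetric matrices can satisfy $A(p)-A(q)\approx\lambda\,(p-q)\,{}^t(p-q)$. Section 4 constructs the divergent states.

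We close the introduction with related work. Mixed polarizations and distributional limits were studied for abelian varieties in [2]. Analytically, our question is a form of Carleson's convergence problem [7].

- For $n=1$ the analytic statements are essentially known [7, 8, 17, 3].
- For real scalar times the threshold is $\frac n{2(n+1)}$ [4, 9, 10], and the endpoint has recently been announced [15].
- For the real multiples of one indefinite form the threshold is $\frac12$ [16]; see [11] for divergence sets.
- The closest result we know is that of Sjölin and Soria [18], who prove convergence in $H^{n/4}$ for real diagonal matrices.

Weighted estimates for quadratic manifolds of higher codimension appear in [6]. We know of no earlier sharp result for the full family of matrices when $n\ge2$.

Several of our tools are borrowed. We linearize the maximal function as in [3, 18]. The incidence bound combines the counting of common neighbours [13] with a broad-narrow induction in the style of [5]. In the plane its geometry resembles that of tangent circles [19]. The counterexamples build on the travelling wave packets of [8, 16].

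## 2. The Hilbert Space Bundle near the Boundary

### 2.1 Boundary polarizations and parallel sections

We use the conventions of [12]. In symplectic coordinates $(x,y)$, the connection on the pre-quantum line bundle is $\nabla_x=\partial_x+\frac i2y$, $\nabla_y=\partial_y-\frac i2x$. A complex structure $J$ is identified with $V_J^{(1,0)}=\{x=\Omega y\}$, where $\Omega=\Omega_1+i\Omega_2$ lies in the Siegel upper half-space $\mathfrak H_n$. Its holomorphic coordinates are $z_\Omega=(2\Omega_2)^{-1/2}(x-\bar\Omega y)$.

The fibre $\mathcal H_J$ consists of the holomorphic $L^2$ sections, and the connection on $\mathcal H$ is the orthogonal projection of the trivial one. We have $\hat{\mathcal H}=\mathcal H\otimes\sqrt{\mathcal K}$. In the frame $\sqrt{d^nz_\Omega}$, the half-form bundle $\sqrt{\mathcal K}$ has connection form $\frac i4\operatorname{Tr}(\Omega_2^{-1}d\Omega_1)$ [12, §2.3].

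Let $\partial\mathcal J$ be the boundary of $\mathcal J$ in the complex Lagrangian Grassmannian. For $P\in\partial\mathcal J$, the subspace $D=P\cap V$ is isotropic. We call $k=\dim D\ge1$ the *real rank* of $P$. The polarization is real if $k=n$ and mixed if $k<n$.

A *transversal* is an affine $k$-plane $\Sigma\subset V$ whose direction $D'$ is isotropic and is paired non-degenerately with $D$ by $\omega$. Then $P$ is the sum of $D^{\mathbb C}$ and a positive Lagrangian in the complexified symplectic complement of $D\oplus D'$. We may therefore choose coordinates, with $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, in which
$$P=\{x=\Omega_0y\},\quad \Omega_0=\operatorname{diag}(0_k,\,iI_{n-k}),\quad \Sigma=\{x''=\text{const},\ y=\text{const}\}.$$

For symmetric $\Omega$ with $\Omega_2\ge0$, and for $f,\phi\in L^2(\mathbb R^n)$, put
$$S_\Omega f(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi-\frac i2\xi\cdot\bar\Omega\xi}\hat f(\xi)\,d\xi,$$
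$$u_\Omega(x,y)=e^{-ix\cdot y}S_\Omega(e^{iy\cdot}\phi)(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi-\frac i2(\xi+y)\cdot\bar\Omega(\xi+y)}\hat\phi(\xi)\,d\xi,\tag{2.1}$$
$$\hat\psi_\Omega=u_\Omega\,e^{\frac i2x\cdot y}\otimes\sqrt{d^n(x-\bar\Omega y)}.\tag{2.2}$$
Here $\hat f$ is the unitary Fourier transform. When $\Omega\in\mathfrak H_n$, the operator $S_\Omega$ is convolution with
$$(2\pi)^{-n/2}\det(i\bar\Omega)^{-1/2}\exp\big(-\tfrac12x\cdot(i\bar\Omega)^{-1}x\big).\tag{2.3}$$

For $s\ge0$, let $\hat{\mathcal H}^s_J$ be the Hilbert space of states with $\langle z_\Omega\rangle^s|\hat\psi|\in L^2(V)$, where $\langle z\rangle=(1+|z|^2)^{1/2}$. Write $\|\phi\|_s^2=\|\phi\|_{H^s}^2+\|\langle x\rangle^s\phi\|_2^2$.

**Proposition 2.1** *The parallel sections of $\hat{\mathcal H}$ are exactly the families (2.2) with $\phi\in L^2(\mathbb R^n)$. For each $\Omega\in\mathfrak H_n$, the norm of $\hat\psi_\Omega$ in $\hat{\mathcal H}^s_\Omega$ is equivalent to $\|\phi\|_s$.*

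*Proof.* The section $u\,e^{\frac i2x\cdot y}$ is holomorphic if and only if $\partial_yu+\bar\Omega(\partial_x+iy)u=0$. Taking the Fourier transform in $x$ shows that the $L^2$ solutions are the functions (2.1).

Let $\Omega$ vary along a path, and let $\tilde u_\Omega$ come from another function $\tilde\phi$. Plancherel's theorem and a Gaussian integral in $y$ give
$$\langle\tilde u_\Omega,\dot u_\Omega\rangle=-\tfrac i4\operatorname{Tr}(\Omega_2^{-1}\dot{\bar\Omega})\,\langle\tilde u_\Omega,u_\Omega\rangle.$$
The half-form in (2.2) equals $\det(2\Omega_2)^{1/4}\sqrt{d^nz_\Omega}$. Its covariant derivative is its multiple by
$$\tfrac14\operatorname{Tr}(\Omega_2^{-1}\dot\Omega_2)+\tfrac i4\operatorname{Tr}(\Omega_2^{-1}\dot\Omega_1)=\tfrac i4\operatorname{Tr}(\Omega_2^{-1}\dot{\bar\Omega}).$$
The two contributions cancel, so (2.2) is parallel.

Plancherel's theorem in $x$ gives $\|\langle y\rangle^su_\Omega\|_2\sim\|\phi\|_{H^s}$. By (2.3), Plancherel's theorem in $y$ gives $\|\langle x\rangle^su_\Omega\|_2\sim\|\langle x\rangle^s\phi\|_2$. $\Box$

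The half-form in (2.2) is continuous and nonzero up to the boundary. Hence convergence of $\hat\psi_\Omega$ at a point of $V$ means convergence of $u_\Omega$ there. As $\Omega\to\Omega_0$ we have $u_\Omega\to u_{\Omega_0}$ in $L^2_{\rm loc}(V)$, by Plancherel's theorem. If $\hat\psi$ is the value of (2.2) at $J$, we define $\hat U_{PJ}\hat\psi=\hat\psi_{\Omega_0}$. For a real polarization $P=L$ this is $\phi(x)e^{\frac i2x\cdot y}\otimes\sqrt{d^nx}=\hat B_{JL}^{-1}\hat\psi$.

### 2.2 The boundary limit theorem

Let $Z_P(\hat\psi)\subset V$ be the set of points where $\hat U_{J'J}\hat\psi$ has no limit as $J'\to P$ in $\mathcal J$. Put $\sigma=k-2s$ and
$$d=\begin{cases}\max(\sigma,0)&\text{if }\sigma\le\frac12,\\[2pt] \min(2\sigma,k)&\text{if }\frac12<\sigma<1,\text{ or if }\sigma=1\text{ and }k=n,\\[2pt] k&\text{otherwise.}\end{cases}$$

**Theorem 2.2** *Let $J\in\mathcal J$, let $P\in\partial\mathcal J$ have real rank $k$, and let $s\ge0$.*

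1. *For every transversal $\Sigma$, the maximum over $\hat\psi\in\hat{\mathcal H}^s_J$ of the Hausdorff dimension of $Z_P(\hat\psi)\cap\Sigma$ equals $d$.*
2. *If $d<k$, then for every $\hat\psi\in\hat{\mathcal H}^s_J$,*
$$\lim_{J'\to P}\hat U_{J'J}\hat\psi=\hat U_{PJ}\hat\psi\tag{2.4}$$
*almost everywhere on $V$. If $s>k/2$, this holds everywhere.*
3. *If $d=k$, then for all $\hat\psi$ in a dense $G_\delta$ subset of $\hat{\mathcal H}^s_J$, the transported state is unbounded as $J'\to P$ at every point of $V$.*

Here the empty set has dimension $0$. Solving $d<k$ for $s$ gives the following.

**Corollary 2.3** *The limit (2.4) holds almost everywhere for all $\hat\psi\in\hat{\mathcal H}^s_J$ if and only if*

- *$s\ge\frac14$, when $k=1$;*
- *$s\ge\frac{n-1}2$, when $k=n\ge3$;*
- *$s>\frac{k-1}2$, in all other cases.*

For transverse real polarizations $L,L'$, the Fourier transform is $\hat F_{L'L}=\hat B_{JL'}^{-1}\hat B_{JL}$, and $\hat B_{J'L}=\hat U_{J'J}\hat B_{JL}$ [12, Proposition 3.9]. The case $P=L'$ therefore gives the exact condition on $s$ under which $\hat B_{J'L}\hat\psi'\to\hat F_{L'L}\hat\psi'$ almost everywhere, as $J'\to L'$, for all $\hat\psi'\in\hat B_{JL}^{-1}\hat{\mathcal H}^s_J$.

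## 3. Convergence of Parallel Transport

### 3.1 Rank one differences of symmetric matrices

Matrix norms are operator norms. For a vector $z\ne0$ with direction $e=z/|z|$ and a real symmetric matrix $B\neq0$, define
$$\delta(z,B)=\min_{\lambda\in\mathbb R}\frac{\|B-\lambda\,e\,{}^te\|}{\|B\|}\in[0,1].$$
Put $\delta(z,0)=1$. If $\delta(z,B)\le\frac12$, a minimizing $\lambda$ satisfies $\frac12\|B\|\le|\lambda|\le2\|B\|$.

Let $\mathcal M^\alpha$ be the set of finite Borel measures on $\mathbb R^k$ that give mass at most $r^\alpha$ to every ball of radius $r$.

**Lemma 3.1** *Let $k\ge2$ and $0<\kappa,\rho\le1$. Fix $q_1,q_2\in\mathbb R^k$ and a real symmetric matrix $B$. Let $\Gamma$ be the set of $p$ for which the vectors $a_j=p-q_j$ satisfy $|a_j|\le3$, $|a_1\wedge a_2|\ge\kappa$, and*
$$\|B-\lambda_1a_1{}^ta_1+\lambda_2a_2{}^ta_2\|\le16\rho\max_j|\lambda_j|$$
*for some $(\lambda_1,\lambda_2)\ne0$. Then $\Gamma$ is covered by $O_{k,\kappa}(1/\rho)$ balls of radius $\rho$.*

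*Proof.* Constants may depend on $k$ and $\kappa$. We may assume that $\rho$ is small and $\Gamma\ne\emptyset$. The vectors $a_1,a_2$ are uniformly independent, so $\|B\|\sim\max|\lambda_j|$ at each point of $\Gamma$. Normalize $\|B\|=1$. Then $|\lambda_1a_1\pm\lambda_2a_2|\sim1$.

Fix one point of $\Gamma$. Let $H$ be the plane spanned by its two vectors $a_j$, and let $\Pi$ be the orthogonal projection onto $H^\perp$. Then $\|\Pi B\|\lesssim\rho$ and $q_1-q_2\in H$. For any $p\in\Gamma$ we thus have $\Pi a_1=\Pi a_2$ and
$$\|(\Pi a_1)\,{}^t(\lambda_1a_1-\lambda_2a_2)\|\lesssim\rho.$$
So $p$ lies within $O(\rho)$ of the plane $q_1+H$. Projecting onto that plane reduces the lemma, with different constants, to $k=2$.

Let $\perp$ denote rotation by a right angle, and consider the polynomial $Q(p)=a_1^\perp\cdot Ba_2^\perp$, of degree at most two. On $\Gamma$ we have $|Q|\lesssim\rho$ and
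$$|\nabla Q|=|B(a_1^\perp+a_2^\perp)|=|a_1\cdot a_2^\perp|\,|\lambda_1a_1+\lambda_2a_2|+O(\rho)\sim1.$$
The second derivatives of $Q$ are bounded. So the $\rho$-neighbourhood of $\Gamma$ lies in a bounded set on which $|Q|\lesssim\rho$ and one of the two partial derivatives has size $\gtrsim1$. On each line parallel to an axis, $Q$ has at most two intervals of monotonicity. By Fubini's theorem the set has area $O(\rho)$, which gives the covering. $\Box$

**Proposition 3.2** *Let $1<\alpha\le k$, $\mu\in\mathcal M^\alpha$ and $0<\eta\le1$. Let $A$ be a Borel map from $\mathbb R^k$ to the real symmetric $k\times k$ matrices, and put*
$$E=\{(p,q):1\le|p-q|\le2,\ \delta(p-q,A(p)-A(q))\le\eta\}.$$
*For every $\epsilon>0$, the operator with kernel $1_E$ has norm at most $C_{k,\alpha,\epsilon}\,\eta^{\frac{\alpha-1}2-\epsilon}$ on $L^2(\mu)$.*

*Proof.* The set $E$ is symmetric. We may assume $\eta\le\frac12$, since otherwise Schur's test suffices. For a closed ball $\tau\subset\mathbb{RP}^{k-1}$ in the angle metric, let $E_\tau$ consist of the pairs in $E$ whose direction lies in $\tau$. Let $N(\theta)$ be the supremum of the norms of the kernels $1_{E_\tau}$ over balls of radius $\theta\le1$.

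A tube of length $O(1)$ and width $O(\theta)$ has measure $O(\theta^{\alpha-1})$. By Schur's test,
$$N(\theta)\lesssim\theta^{\alpha-1}.\tag{3.1}$$
We claim that for $0<\kappa<\frac1{10}$ and $\sqrt\eta\le\theta\le1$,
$$N(\theta)\le C_0N(3\kappa\theta)+C_\kappa\,\eta^{\frac{\alpha-1}2},\tag{3.2}$$
where $C_0\ge2$ depends only on $k$.

Fix $\tau$ of radius $\theta$ and nonnegative $f,g\in L^2(\mu)$. We estimate $\iint_{E_\tau}g(p)f(q)\,d\mu(p)\,d\mu(q)$. Choose a maximal $\kappa\theta$-separated set $\{v_j\}$ in $\tau$; it has $O(\kappa^{1-k})$ points. Let $\tau_j$ be the ball of radius $\kappa\theta$ about $v_j$, and put
$$f_j(p)=\int1_{E_\tau\cap E_{\tau_j}}(p,q)f(q)\,d\mu(q).$$
Let $j(p)$ be the first index maximizing $f_j(p)$. Define $l(q)$ in the same way from $g$.

Call $(p,q)\in E_\tau$ *narrow* if its direction is within $3\kappa\theta$ of both $v_{j(p)}$ and $v_{l(q)}$. The narrow pairs contribute at most
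$$N(3\kappa\theta)\sum_{\operatorname{dist}(v_j,v_l)\le6\kappa\theta}\|g1_{j(\cdot)=j}\|\,\|f1_{l(\cdot)=l}\|\le C_0N(3\kappa\theta)\|f\|\|g\|.$$

By symmetry, it remains to treat the pairs whose direction is more than $3\kappa\theta$ from $v_{j(p)}$. Let $b(p)$ be the integral of $f(q)$ over those $q$. Since $b(p)\le\sum_jf_j(p)\lesssim_\kappa f_{j(p)}(p)$, we get
$$\|b\|^2\lesssim_\kappa\int b(p)f_{j(p)}(p)\,d\mu(p)\le\iint f(q_1)f(q_2)\,\mu(\Gamma_{q_1q_2})\,d\mu(q_1)\,d\mu(q_2).\tag{3.3}$$
Here $\Gamma_{q_1q_2}$ is the set of $p$ such that both $(p,q_j)$ lie in $E_\tau$ and their directions make an angle at least $2\kappa\theta$.

Rotate so that $\tau$ is centred on the first axis, and put $T=\operatorname{diag}(1,\theta^{-1},\dots,\theta^{-1})$. For $p\in\Gamma_{q_1q_2}$, the vectors $a_j=T(p-q_j)$ satisfy $|a_j|\le3$ and $|a_1\wedge a_2|\ge\theta^{-1}\sin2\kappa\theta\ge\kappa$. There are also $\lambda_j\ne0$ with
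$$\|A(p)-A(q_j)-\lambda_j(p-q_j)\,{}^t(p-q_j)\|\le8\eta|\lambda_j|,\qquad j=1,2.$$
Subtracting these relations eliminates $A(p)$. Thus Lemma 3.1 applies to $T\Gamma_{q_1q_2}$, with $B=T(A(q_2)-A(q_1))T$ and $\rho=\eta/\theta^2$.

The preimage under $T$ of a ball of radius $\rho$ is covered by $O(1/\theta)$ balls of radius $\theta\rho$. Hence
$$\mu(\Gamma_{q_1q_2})\lesssim_\kappa(\theta\rho)^{-1}(\theta\rho)^\alpha=(\eta/\theta)^{\alpha-1}.$$
Moreover, $\Gamma_{q_1q_2}$ is empty unless $q_1-q_2$ lies in a fixed tube of length $O(1)$ and width $O(\theta)$. Schur's test in (3.3) gives $\|b\|^2\lesssim_\kappa\eta^{\alpha-1}\|f\|^2$. This proves (3.2).

Iterate (3.2) from $\theta=1$ until $\theta<\sqrt\eta$, and then use (3.1). The number of steps is at most $1+\log(1/\eta)/\big(2\log(1/(3\kappa))\big)$. For small $\kappa$, the accumulated power of $C_0$ is at most $C_0\eta^{-\epsilon}$. Finally, $\mathbb{RP}^{k-1}$ is covered by boundedly many balls of radius $1$. $\Box$

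For $0<a\le1$ we write $\beta=\min(a,\frac12)$ and $\gamma=a-\beta$. We use the convention $\delta^0=1$.

**Corollary 3.3** *Let $a<\alpha\le k$, and suppose $\alpha>2a$ if $a>\frac12$. Let $\mu\in\mathcal M^\alpha$ be supported in a unit ball. Then the kernel*
$$|p-q|^{-a}\,\delta(p-q,A(p)-A(q))^{-\gamma}$$
*defines a bounded operator on $L^2(\mu)$, uniformly in $A$ and $\mu$.*

*Proof.* If $\gamma=0$, use Schur's test. Otherwise $\gamma<\frac{\alpha-1}2$. Rescaling Proposition 3.2 shows that the part where $|p-q|\sim r$ and $\delta\sim\eta$ has norm $\lesssim r^{\alpha-a}\eta^{\frac{\alpha-1}2-\gamma-\epsilon}$. This is summable over dyadic $r\lesssim1$ and $\eta\le1$. The diagonal is $\mu\otimes\mu$-null, and so is the set $\{\delta=0\}$, by the same proposition. $\Box$

### 3.2 The maximal inequality

Let $C$ be a real symmetric $n\times n$ matrix with eigenvalues $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Let $w_j$ be the coordinates of $w\ne0$ in a corresponding orthonormal eigenbasis. Put $m_j=\langle\lambda_j\rangle$ and $t^2=\sum w_j^2/m_j^2$. Then
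$$I(w,C):=(2\pi)^{-n/2}\Big|\int e^{iw\cdot\xi-\frac i2\xi\cdot C\xi-\frac12|\xi|^2}d\xi\Big|=e^{-t^2/2}\prod_jm_j^{-1/2}\le1.$$

**Lemma 3.4** *Let $0<a\le1$ and $\Phi_\beta(t)=t^\beta e^{-t^2/4}$. Then*
$$I(w,C)\lesssim|w|^{-a}\,\delta(w,C)^{-\gamma}\,\Phi_\beta\big(|w|/\langle\|C\|\rangle\big).$$

*Proof.* Put $w_\perp=(w_2,\dots,w_n)$. Then $|w|\le m_1t$ and $|w_\perp|\le m_2t$. If $C\ne0$, choosing $\lambda=\lambda_1$ in the definition of $\delta$ gives
$$\delta(w,C)\le\frac{|\lambda_2|}{|\lambda_1|}+\frac{|w_\perp|}{|w|}\le\frac{m_2}{m_1}+\frac{|w_\perp|}{|w|}.$$
So $\delta(w,C)|w|\le2m_2t$. This also holds when $C=0$, and when $n=1$ if we put $m_2=1$. Since $\beta,\gamma\le\frac12$,
$$I(w,C)\le m_1^{-\beta}m_2^{-\gamma}e^{-t^2/2}\lesssim m_1^{-\beta}\big(\delta(w,C)|w|\big)^{-\gamma}e^{-t^2/4}.$$
Now use $t\ge|w|/m_1$. $\Box$

In this subsection $R$ runs over $1,2,4,\dots$. If $b_1>0$, $b_2\in(0,\infty]$ and $t_R\sim\min(b_1R,b_2/R)$, then each dyadic interval contains boundedly many of the $t_R$. Consequently, uniformly in $b_1$ and $b_2$,
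$$\sum_R\Phi_\beta(t_R)\lesssim1.\tag{3.4}$$

For $p\in\mathbb R^k$ define
$$S^*f(p)=\sup\{|S_\Omega f(p,0)|:\Omega\in\mathfrak H_n,\ \|\Omega-\Omega_0\|\le\tfrac12\}.$$

**Theorem 3.5** *If $d<\alpha\le k$ and $\mu\in\mathcal M^\alpha$ is supported in a unit ball, then*
$$\|S^*f\|_{L^2(\mu)}\lesssim\|f\|_{H^s}.$$

*Proof.* Lowering $s$ if necessary, we may assume $\sigma>0$. The hypothesis then says that $a=\sigma$ satisfies the conditions of Corollary 3.3, and that $\sigma<1$ if $k<n$. By Fatou's lemma we may take $f$ to be a Schwartz function.

*Step 1: reduction to a kernel.* For a real $(n-k)\times k$ matrix $M$, define $Y_M$ by
$$\xi\cdot Y_M\xi=\tfrac12|\xi''-M\xi'|^2.$$
When $k=n$, put $Y_M=0$. If $\|\Omega-\Omega_0\|\le\frac12$, the lower right block of $\Omega_2$ is at least $\frac12I$, and its off-diagonal block has norm at most $\frac12$. Completing the square gives $\Omega_2\ge Y_M$ for some $M$ with $\|M\|\le1$. The Poisson formula yields
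$$S_\Omega f=\int_{\mathbb R}S_{\Omega_1+t(\Omega_2-Y_M)+iY_M}f\ \frac{dt}{\pi(1+t^2)}.$$
It therefore suffices to bound $S_{A(p)+iY_{M(p)}}f(p,0)$ in $L^2(\mu)$, uniformly over Borel functions $A(p)$ and $M(p)$ with finitely many values. Here $A(p)$ is real symmetric and $\|M(p)\|\le1$.

Pair this function with $h\in L^2(\mu)$, apply the Cauchy-Schwarz inequality in $\xi$, and use
$$\langle\xi\rangle^{-2s}\lesssim\sum_RR^{-2s}e^{-|\xi|^2/2R^2}.$$
On expanding the square, it remains to show that $\sum_RK_R(p,q)$ is the kernel of a bounded operator on $L^2(\mu)$, where
$$K_R=R^{-2s}(\det W)^{-1/2}I(w,C),\qquad W=R^{-2}I_n+Y_{M(p)}+Y_{M(q)},$$
$$w=W^{-1/2}(p-q,0),\qquad C=W^{-1/2}BW^{-1/2},\qquad B=A(p)-A(q).$$
Write $r=|p-q|$.

*Step 2: real polarizations.* If $k=n$, then $K_R=R^\sigma I(R(p-q),R^2B)$. Lemma 3.4 with $a=\sigma$, together with (3.4), gives
$$\sum_RK_R\lesssim r^{-\sigma}\delta(p-q,B)^{-\gamma}\sum_R\Phi_\beta\Big(\frac{Rr}{\langle R^2\|B\|\rangle}\Big)\lesssim r^{-\sigma}\delta(p-q,B)^{-\gamma}.$$
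Corollary 3.3 finishes this case, including the critical value $\sigma=1$.

*Step 3: mixed polarizations.* Let $k<n$ and $\nu=1+R\|M(p)-M(q)\|$. We have
$$\xi\cdot W\xi=R^{-2}|\xi|^2+\big|\xi''-\tfrac12(M(p)+M(q))\xi'\big|^2+\tfrac14|(M(p)-M(q))\xi'|^2.$$
Hence $\det W\gtrsim R^{-2k}\nu^2$ and $K_R\lesssim R^\sigma\nu^{-1}I(w,C)$.

Let $M_0$ be any matrix of norm at most $1$ within $3\nu/R$ of both $M(p)$ and $M(q)$. Put
$$\iota\xi'=(\xi',M_0\xi'),\qquad G={}^t\iota\,W^{1/2},\qquad B_0={}^t\iota B\iota.$$
Then $\|G\|\lesssim\nu/R$, $Gw=p-q$ and $GC\,{}^tG=B_0$. Since also $|w|\le Rr$, the number $\rho=\nu|w|/(Rr)$ satisfies $1\lesssim\rho\le\nu$.

Suppose that $\rho^2\delta(w,C)<c$, for a small constant $c$. Apply $G$ on both sides of the best rank one approximation to $C$. With $e=(p-q)/r$ and $|\lambda|\sim\|C\|$, this gives
$$B_0=\lambda r^2|w|^{-2}\big(e\,{}^te+O(\rho^2\delta(w,C))\big).\tag{3.5}$$
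It follows that $\delta(p-q,B_0)\lesssim\rho^2\delta(w,C)$. This inequality is trivial when $\rho^2\delta(w,C)\ge c$. Substitute it and $|w|=\rho Rr/\nu$ in Lemma 3.4. Since $2\gamma\le a$, we obtain, for every $0<a\le1$,
$$K_R\lesssim R^{\sigma-a}\nu^{a-1}\rho^{2\gamma-a}r^{-a}\delta(p-q,B_0)^{-\gamma}\lesssim R^{\sigma-a}\nu^{a-1}r^{-a}\delta(p-q,B_0)^{-\gamma}.\tag{3.6}$$

Assume $\sigma\ne\frac12$. Then we can choose $a\in(\sigma,1)$ still satisfying the conditions of Corollary 3.3. Fix $R$ and a dyadic $\nu_0\ge1$. Choose a maximal $\nu_0/R$-separated set $\{M_j\}$ in the unit ball of matrices. The sets
$$X_j=\{p:\|M(p)-M_j\|\le3\nu_0/R\}$$
have bounded overlap, and every pair with $\nu_0\le\nu<2\nu_0$ lies in some $X_j\times X_j$.

On $X_j\times X_j$ use (3.6) with $M_0=M_j$, and apply Corollary 3.3 to the field ${}^t\iota A(p)\iota$. The part of $K_R$ where $\nu_0\le\nu<2\nu_0$ then has norm $\lesssim R^{\sigma-a}\nu_0^{a-1}$. This is summable in $R$ and $\nu_0$.

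*Step 4: mixed polarizations with $\sigma=\frac12$.* It suffices to prove $\sum_RK_R\lesssim r^{-1/2}$. Take $M_0=M(p)$, so that $B_0$ does not depend on $R$.

By (3.6) with $a=\frac12$, the terms with $\nu>2$ are $O(\nu^{-1/2}r^{-1/2})$. For these terms $\nu\sim R\|M(p)-M(q)\|$, so their sum is $O(r^{-1/2})$.

For the other terms, $\rho\sim1$ and $|w|\sim Rr$. If $\rho^2\delta(w,C)\ge c$, then Lemma 3.4 with $a=1$ and the bound $I\le1$ give $K_R\lesssim R^{1/2}\min(1,(Rr)^{-1})$. These terms sum to $O(r^{-1/2})$. If $\rho^2\delta(w,C)<c$, then (3.5) gives $\|C\|\sim R^2\|B_0\|$. Lemma 3.4 with $a=\frac12$ and (3.4) give the same bound for their sum. $\Box$

### 3.3 Passage to the limit

*Proof of Theorem 2.2, part 2 and the upper bound in part 1.* On a transversal, $u_\Omega$ equals $S_\Omega f(\cdot,0)$ up to a phase independent of $\Omega$. Here $f\in H^s$ is a translate of a modulation of $\phi$.

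For a Schwartz function $g$, the limit of $S_\Omega g$ exists everywhere. The oscillation of $S_\Omega f(p,0)$ as $\Omega\to\Omega_0$ is therefore at most $2S^*(f-g)(p)$. By density, the Borel set where the limit fails is null for every measure in Theorem 3.5.

By Frostman's lemma [14, Theorem 8.8], a Borel set of dimension greater than $\alpha$ carries a nonzero compactly supported measure in $\mathcal M^\alpha$. Hence $Z_P(\hat\psi)\cap\Sigma$ has dimension at most $d$.

If $d<k$, Fubini's theorem shows that the limit exists almost everywhere on $V$. It agrees with the $L^2_{\rm loc}$ limit $u_{\Omega_0}$.

If $s>k/2$, the inequality $\Omega_2\ge Y_M$ and the Cauchy-Schwarz inequality give
$$S^*f(p)^2\lesssim\|f\|_{H^s}^2\sup_M\int\langle\xi'\rangle^{-2s}e^{-\xi\cdot Y_M\xi}d\xi\lesssim\|f\|_{H^s}^2.$$
The same bound holds at $\Omega_0$, so density gives convergence everywhere. $\Box$

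This proof used only $\phi\in H^s$. No regularity at all is needed if the approach is suitably restricted. The classical strong maximal function gives the following extension of [12, Proposition 3.11].

**Proposition 3.6** *For every $\hat\psi\in\hat{\mathcal H}_J$, the limit (2.4) holds almost everywhere when $J'\to P$ within a bounded distance of a given geodesic ray ending at $P$.*

*Proof.* By [12, Lemma 3.1], we may write the ray as $iY_t$, with $Y_t=e^{-2\Lambda t}$ and $\Lambda\ge0$ diagonal. After permuting coordinates, it ends at $\Omega_0$. Points within a bounded distance of it have the form $Y_t^{1/2}\Omega'Y_t^{1/2}$, with $\Omega'$ in a compact subset of $\mathfrak H_n$.

For such points the kernel (2.3) is $O\big((\det Y_t)^{-1/2}e^{-cx\cdot Y_t^{-1}x}\big)$. So $|S_\Omega f|$ is dominated by the composition of the $n$ one-variable Hardy-Littlewood maximal operators applied to $f$. This composition is bounded on $L^2$. Use density for each fixed $y$, and then Fubini's theorem. $\Box$

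## 4. Divergence of Parallel Transport

### 4.1 A criterion for divergence

Let $F\subset\mathbb R^k$ be closed, and put $F_j=\{(x,y):x'\in F,\ |(x,y)|\le j\}$. Call $F$ *singular* if, for each integer $j\ge1$, there are a constant $c_j>0$ and Schwartz functions $\phi$ with arbitrarily small $\|\phi\|_s$ that have the following property. For every $v\in F_j$, some $\Omega$ with $\Omega_2\ge0$ and $\|\Omega-\Omega_0\|<1/j$ satisfies $|u_\Omega(v)|\ge c_j$.

**Lemma 4.1** *If $F$ is singular, then for a dense $G_\delta$ set of states in $\hat{\mathcal H}^s_J$,*
$$\limsup_{\Omega\to\Omega_0,\ \Omega\in\mathfrak H_n}|u_\Omega(x,y)|=\infty\quad\text{whenever }x'\in F.$$

*Proof.* Let $\mathcal G_j$ be the set of $\phi$ such that, for every $v\in F_j$, some $\Omega\in\mathfrak H_n$ with $\|\Omega-\Omega_0\|<1/j$ has $|u_\Omega(v)|>j$. For fixed $\Omega\in\mathfrak H_n$, the value $u_\Omega(v)$ is jointly continuous in $(\phi,v)$. Since $F_j$ is compact, $\mathcal G_j$ is open.

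For a Schwartz function, $u_\Omega$ is uniformly bounded and is continuous in $\Omega$ up to the boundary. Adding to it a fixed large multiple of one of the small functions above produces an element of $\mathcal G_j$. So $\mathcal G_j$ is dense, and Baire's theorem applies. $\Box$

A singular set stays singular when $n$ is increased with $k$ and $s$ fixed. Indeed, multiply $\phi$ by a Gaussian in the new variables and replace $\Omega$ by $\operatorname{diag}(\Omega,iI)$. This multiplies $u_\Omega$ by a fixed Gaussian that vanishes nowhere.

### 4.2 Construction of singular sets

Fix $j$; constants may now depend on it. First suppose $k=n$, and write $x=(x_1,\tilde x)$. Choose a Schwartz function $h$ on $\mathbb R$ such that $dm=(2\pi)^{-1/2}\hat h(\eta)\,d\eta$ is a probability measure supported in $(1,2)$. For $0\le g\in C_c^\infty(\mathbb R^{n-1})$, $R\ge2j$ and $\lambda>0$, consider
$$\phi(x)=e^{iRx_1}h(\lambda x_1)\,g(\tilde x).\tag{4.1}$$
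If $n=1$, omit all terms involving $\tilde x$.

Given $|(x,y)|\le j$ and $c\in\mathbb R^{n-1}$ with $|c|\le1$, put
$$R'=R+y_1,\qquad b=\frac{\tilde x-c}{R'},\qquad a=\frac{x_1-b\cdot\tilde y}{R'},\qquad A=\begin{pmatrix}a&{}^tb\\ b&0\end{pmatrix}.$$
Then $\|A\|\le|a|+|b|\le\Lambda/R$, where $\Lambda=10j$. In (2.1), integrate first in $\tilde\xi$ and substitute $\xi_1=R+\lambda\eta$. The terms of the phase that are linear in $\eta$ cancel, leaving
$$u_A(x,y)=e^{i\vartheta}\int e^{-\frac i2a\lambda^2\eta^2}g(c-\lambda\eta b)\,dm(\eta).\tag{4.2}$$
The real number $\vartheta$ does not depend on $\lambda$ or $g$. If $\lambda\le\lambda_0:=(R/2\Lambda)^{1/2}$, the phase in the integral is at most $1$ in absolute value. Thus
$$\operatorname{Re}\big(e^{-i\vartheta}u_A(x,y)\big)\ge\tfrac12\quad\text{if }\lambda\le\lambda_0\text{ and }g\ge1\text{ within distance }2\lambda|b|\text{ of }c.\tag{4.3}$$

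Below, $g_0\ge0$ is a smooth compactly supported function, on the appropriate Euclidean space, with $g_0\ge1$ on the ball of radius $2\Lambda$. The stated Sobolev bounds follow by differentiation for integer orders and by interpolation in general.

**Proposition 4.2** *If $d=k$, then $\mathbb R^k$ is singular.*

*Proof.* For $k=n$, let $\phi_\lambda$ be (4.1) with $g(\tilde x)=g_0(R\tilde x/\lambda)$ and $1\le\lambda\le\lambda_0$. Take $c=0$. Then (4.3) applies at every point with $|(x,y)|\le j$, and
$$\|\phi_\lambda\|_s^2\lesssim R^{2s}\lambda^{-1}(\lambda/R)^{n-1}=R^{1-\sigma}\lambda^{n-2}.$$
Let $R\to\infty$. There are three cases.

- If $n=1$ and $\sigma>\frac12$, take $\lambda=\lambda_0$. The bound is $O(R^{1/2-\sigma})$.
- If $n\ge2$ and $\sigma>1$, take $\lambda=1$. The bound is $O(R^{1-\sigma})$.
- If $n=2$ and $\sigma=1$, average $\phi_\lambda$ over the $N\sim\log R$ dyadic values of $\lambda$ in $[1,\lambda_0]$. Their Fourier supports are disjoint, so the average has squared $H^s$ norm $O(1/N)$. Its squared weighted $L^2$ norm is $O(1/R)$. Since $A$ and $\vartheta$ do not depend on $\lambda$, the bound in (4.3) survives averaging.

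In each case the norm tends to zero. Increasing $n$ gives every case of the proposition except $\sigma=1$, $3\le k<n$.

For this last case we may assume $n=k+1$. Repeat the construction with $x_n$ in the role of $x_1$ and $x'$ in the role of $\tilde x$, and take $\Omega=\Omega_0+A$ and $c=0$. Fix $R=2j\Lambda$, and for $0<\lambda\le1$ put
$$\phi_\lambda=e^{iRx_n}h(\lambda x_n)\,g_0(x'/\lambda).$$
The integrand in (4.2) acquires the positive factor $e^{-(R'+\lambda\eta)^2/2}$, which is bounded below in terms of $j$. Hence $\operatorname{Re}(e^{-i\vartheta}u_\Omega)\ge c_j>0$, for each $\phi_\lambda$ and for all their convex combinations.

As $\lambda\to0$,
$$\|\phi_\lambda\|_2^2\sim\lambda^{k-1}\to0,\qquad\|\phi_\lambda\|_s^2\lesssim\lambda^{k-1-2s}=1.$$
So $\phi_\lambda\to0$ weakly in the Hilbert space with norm $\|\cdot\|_s$. By Mazur's lemma, suitable convex combinations tend to zero in norm. $\Box$

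**Proposition 4.3** *If $0<d<k$, there is a singular set of Hausdorff dimension at least $d$.*

*Proof.* We may assume $n=k$. For $0<\theta\le1$, construct a Cantor set $X_\theta\subset[0,1]$ whose $m$-th stage has $N=2^m$ intervals of length
$$r=(m+1)^{-1}2^{-m/\theta}.$$
At each step, retain the two end subintervals of every interval. The mass distribution principle gives $\dim X_\theta=\theta$, while $Nr^\theta\to0$. The left endpoints $t$ of the intervals at stage $m$ are $r$-separated.

If $0<\sigma\le\frac12$, take $F=X_\sigma e_1$ and $\phi(x)=\sum_tg_0((x-te_1)/r)$. Then $u_0=\phi\ge1$ on $F$, and $\|\phi\|_s^2\lesssim Nr^\sigma\to0$.

If $\frac12<\sigma\le1$, then $n\ge2$. Put $\theta=2\sigma-1$ and $F=\mathbb Re_1+X_\theta e_2$, so that $\dim F\ge1+\theta=2\sigma$. Use (4.1) with
$$R=r^{-2},\qquad\lambda=\lambda_0,\qquad g(\tilde x)=\sum_tg_0(R(\tilde x-te_2)).$$
For $x\in F$, choose $c=te_2$ within distance $r$ of $\tilde x$. Then $|b|\le2r/R$, so $2\lambda|b|\le4/R$ and (4.3) applies. For large $m$ the summands of $g$ have disjoint supports, and
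$$\|\phi\|_s^2\lesssim R^{2s}\lambda_0^{-1}NR^{1-n}\sim NR^{1/2-\sigma}=Nr^\theta\to0.\qquad\Box$$

Lemma 4.1 and Propositions 4.2 and 4.3 give part 3 of Theorem 2.2 and the lower bound in part 1. This completes the proof of the theorem.
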